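\documentclass[reqno,11pt,oneside]{amsbook}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{parraf}[thm]{}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{section}{chapter}
\numberwithin{equation}{thm}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\HO}{\widehat{\mathcal O}}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sh}{\mathsf h}
\newcommand{\sm}{\mathsf m}
\newcommand{\st}{\mathsf t}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\FDiff}{\widehat{\Diff}}
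\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\frontmatter
\title{Groups of formal diffeomorphisms with no analytic realization in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that convergence restricts the abstract structure of a finitely generated group of germs, even when the number of variables is left free. We exhibit a solvable group generated by three formal diffeomorphisms of the plane that embeds in $\Diff(\CC^n,0)$ for no $n$. In fact it acts faithfully on no germ of a complex analytic space. The group belongs to a family $\Gamma_q$ for which we solve the realization problem completely, over $\CC$ and over every $\CC_p$: an analytic realization exists exactly when some conjugate of $q$ has absolute value at most $1$. It follows that any finite set of places of $\QQ$ is the set of places where some finitely generated group fails to be realizable. It also follows that some finitely generated group of holomorphic germs is not a group of algebraic germs in any dimension. Among solvable groups, the examples have the least possible dimension and derived length.
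\end{abstract}

\maketitle
\tableofcontents

\chapter*{Introduction}

This paper compares the finitely generated subgroups of $\Diff(\CC^n,0)$, the group of germs of holomorphic diffeomorphisms fixing the origin, with those of its formal counterpart $\FDiff(\CC^n,0)$. Only the abstract isomorphism class of a subgroup is retained, and $n$ is allowed to vary. We prove that the two resulting classes of groups are different. We first explain where the question comes from.

\section*{Motivation and context}

The holonomy group of a leaf of a holomorphic foliation of codimension $n$ is a subgroup of $\Diff(\CC^n,0)$. So is the stabilizer of a point in a group of automorphisms of a connected complex manifold of dimension $n$. This leads to the problem, emphasized by Cerveau and D\'eserti \cite[\S4]{CD}, of finding the finitely generated groups that embed in $\Diff(\CC^n,0)$.

There is a large supply of such groups. All finitely generated complex linear groups occur. Cantat, Cerveau, Guirardel and Souto \cite{CCGS} showed that orientable surface groups occur already in one variable, and they treated $p$-adic germs as well as complex ones. There are also restrictions. A finitely generated group of germs is residually finite \cite[Theorem 4.4]{CD}. The derived length of a solvable group of germs is bounded in terms of $n$, by work of Martelo and Rib\'on \cite{MR} following that of Ghys \cite{Gh}.

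These restrictions hold equally for formal diffeomorphisms. The familiar differences between formal and convergent germs concern a given action, for instance its conjugacy class or the convergence of an infinitesimal generator (see \cite{Ri}). They do not prevent the underlying group from having some other action that converges. So a basic question within the embedding problem is whether convergence matters at all:

\begin{quote}
\emph{Is every finitely generated group of formal diffeomorphisms isomorphic to a subgroup of $\Diff(\CC^n,0)$ for some $n$?}
\end{quote}

We know of no earlier treatment of this dimension-free question, and its wording is ours. It cannot be answered negatively by examining finitely many words. Indeed, a finite system of equations and inequations that is solvable in $\FDiff(\CC^m,0)$ is solvable in a group of jets, and groups of jets are linear. An obstruction must therefore involve infinitely many elements, and it must apply to actions unrelated to the one that defines the group.

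We show that the answer is negative. Consider the formal diffeomorphisms
\[
(x,y)\mapsto (x/2,\,y),\qquad (x,y)\mapsto (x,\,(1+x)y),
\]
\[
(x,y)\mapsto \Bigl(x,\;y+\sum_{i\ge1}2^{i(i-1)/2}x^i\Bigr).
\]
\emph{The group that they generate acts faithfully on no germ of a complex analytic space, of any dimension, singular and non-reduced germs included.}

Several ingredients have precedents. Solvable groups of a similar fibered shape were used by Cornulier \cite{Co} to produce non-linear subgroups of the Cremona group. The series above is the standard divergent solution of a $q$-difference equation, see \cite{Ra}. Jordan decompositions and logarithms in groups of jets are used as in \cite{MR} and \cite{Bi}. Linear relations among vector fields with functions as coefficients are a classical tool for bounding derived lengths \cite{ET,Gh,MR}. The Gevrey character of the logarithm of a holomorphic germ tangent to the identity is due to Brochero Mart\'{\i}nez and L\'opez-Hernanz \cite{BL}. We prove the cruder but more general version that we need.

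\section*{Description of the contents}

The first chapter collects facts about series whose coefficients grow at most like a power of the factorial, the Gevrey series. It shows that the logarithm of a unipotent analytic automorphism is of this type. It also provides a way of passing from an arbitrary analytic germ to series in one variable.

The second chapter contains the obstruction. We consider a space $V$ of formal vector fields and an operator $S=\Ad g-1$ on $V$ that is rescaled by a second automorphism. We prove that each power of $S$ is the bracket with a formal vector field. Along an arc only finitely many of these fields can be independent, and this forces every sequence $X,SX,S^2X,\dots$ to satisfy a linear recurrence there. In this sense $S$ behaves like multiplication by a function. The outcome is Theorem \ref{growth}: if the fields in $V$ are Gevrey, if no $S^iX$ vanishes, and if $\sum c_iS^iX$ lies in $V$, then $\sum c_iT^i$ is Gevrey.

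The third chapter introduces the groups $\Gamma_q$, obtained by replacing $2$ with a parameter $q$ in the formulas above. The main result is Theorem \ref{main}. For $k=\CC$ or $\CC_p$, the group $\Gamma_q$ acts faithfully on some analytic germ over $k$ if and only if there is an embedding $\tau\colon\QQ(q)\to k$ with $|\tau(q)|\le1$. In that case two variables suffice. The last section draws the consequences for places of $\QQ$, holonomy groups and algebraic germs, and shows that no solvable example exists in one variable or with derived length two. Non-solvable groups in one variable are not treated.

\section*{A note on terminology}

Throughout, $k$ is $\CC$ or $\CC_p$ with its usual absolute value. It is uncountable and algebraically closed, and $|j|\le j$ and $|1/j|\le j$ for every integer $j\ge1$. An \emph{analytic algebra} is a nonzero quotient of a ring $k\{z_1,\dots,z_n\}$ of convergent series. These rings are noetherian and admit Noether normalizations \cite{GR}. Automorphisms and derivations are $k$-linear.

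A group is \emph{realizable over $k$} if it embeds in the automorphism group of some analytic algebra. Every subgroup of $\Diff(k^n,0)$ is realizable, by $\varphi\mapsto(f\mapsto f\circ\varphi^{-1})$. The word \emph{Gevrey} always means Gevrey of some unspecified finite order.

\mainmatter

\chapter{Formal and analytic germs}

The logarithm of a convergent automorphism may diverge, so we need a class of series larger than the convergent ones. Section \ref{sec11} introduces this class. Section \ref{sec12} shows that it contains the logarithms, and Section \ref{sec13} shows that it is preserved by restriction to suitable arcs.

\section{Gevrey series}\label{sec11}

The stability properties in this section are classical. We recall their proofs in a form valid for all our fields.

\begin{defn}
A series $f=\sum f_\alpha z^\alpha\in k[[z_1,\dots,z_n]]$ is \emph{Gevrey} if there are $A,s\ge1$ such that
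\[
|f_\alpha|\le (A|\alpha|^s)^{|\alpha|}\qquad\text{for all }\alpha\ne0.
\]
We write $\CG\subset k[[t]]$ for the set of Gevrey series in one variable.
\end{defn}

\begin{ex}\label{extheta}
Convergent series are Gevrey. If $e\ge1$ and one of $f(t)$, $tf(t)$, $f(t^e)$ is Gevrey, so are the other two. The series $\sum_i\lambda^{i(i+1)/2}t^i$ converges if $|\lambda|\le1$, and it is not Gevrey if $|\lambda|>1$.
\end{ex}

\begin{lem}\label{stab}
\begin{enumerate}
\item Gevrey series form a $k$-algebra, stable under substitution of Gevrey series without constant term.
\item Let $\Phi(t,y)$ be Gevrey, with $\Phi(0,0)=\partial_y\Phi(0,0)=0$. Then the solution $y\in tk[[t]]$ of $y=\Phi(t,y)$ is Gevrey.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $A,s$ valid for all the given series.

(1) It suffices to treat substitution. A coefficient of degree $d\ge1$ of $f(g_1,\dots,g_n)$ is a sum of products $f_\alpha\prod_\nu g_{i_\nu,\beta_\nu}$ with $|\alpha|\le d$ and $\sum_\nu|\beta_\nu|=d$. Replace every coefficient of degree $e\ge1$ of $f$ and of the $g_i$ by $A^e$. The resulting real composite converges, and its coefficients of degree $d$, multiplied by $d^{2sd}$, bound those of the original one.

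(2) By induction on $d$, the coefficient $y_d$ is a sum of products $\prod_\nu\Phi_{i_\nu j_\nu}$ with $\sum_\nu(i_\nu+j_\nu-1)=d-1$. For $1\le e\le d$ we have
\[
(Ae^s)^e\le(2^sA)^e\,d^{s(e-1)}.
\]
So $|y_d|\le d^{s(d-1)}\tilde y_d$, where $\tilde y$ solves the real equation with coefficients $(2^sA)^{i+j}$ for $(i,j)\neq(0,0),(0,1)$. The series $\tilde y$ converges by the implicit function theorem.
\end{proof}

\begin{parraf}\label{puiseux}
By (1), a series in $\CG$ with nonzero constant term is a unit of $\CG$. Thus $\CG$ is a discrete valuation ring with uniformizer $t$ and residue field $k$. By (2), it is henselian and it contains the compositional inverse of each of its elements of order one. In particular, its units have roots of all orders.

Since $k$ is algebraically closed of characteristic zero, every finite extension of $\CG[1/t]$ is totally and tamely ramified, hence generated by a root of $t$. Therefore
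\[
\CP=\bigcup_{e\ge1}\CG[1/t](t^{1/e})
\]
is an algebraically closed field. A power series in $\theta=t^{1/e}$ belongs to $\CP$ if and only if it is Gevrey as a series in $\theta$.
\end{parraf}

\section{Automorphisms and derivations}\label{sec12}

We fix notation for the formal vector fields on a germ and establish two properties of logarithms, one algebraic and one quantitative.

\begin{parraf}\label{notat}
Let $\CO$ be an analytic algebra. Fix a presentation $\CO=k\{z_1,\dots,z_n\}/I$ with $I\subset(z)^2$. Let $\HO$ be the completion of $\CO$ and $\fm$ the maximal ideal of $\HO$. We have $\Aut(\CO)\subset\Aut(\HO)$.

Let $\fd$ be the Lie algebra of derivations $D$ of $\HO$ with $D(\fm)\subset\fm$. For $r\ge1$ put
\[
\fd_r=\{D\in\fd : D(\HO)\subset\fm^r\}.
\]
Then $\fd/\fd_r$ is a Lie subalgebra of the finite-dimensional algebra $\End_k(\HO/\fm^r)$, and $\fd=\varprojlim\fd/\fd_r$. Infinite sums in $\fd$ refer to this topology. Each $g\in\Aut(\HO)$ acts on $\fd$ by $\Ad g(D)=gDg^{-1}$, and this action preserves every $\fd_r$.

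We call $g$ \emph{unipotent} if it is unipotent on $\fm/\fm^2$. It is then unipotent on every $\HO/\fm^r$, and
\[
\log g=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(g-1)^j
\]
is an element of $\fd$ that vanishes only for $g=1$. The logarithm is compatible with conjugation, and it is additive on commuting unipotent automorphisms.
\end{parraf}

\begin{lem}\label{jordan}
For every $g\in\Aut(\HO)$ there is $Y\in\fd$ with the following property. If $W\subset\fd/\fd_r$ is a subspace that is stable under $\Ad g$ and on which $\Ad g$ is unipotent, then $\ad Y=\log(\Ad g|_W)$ on $W$.
\end{lem}

\begin{proof}
Take the Jordan decomposition of $g$ in each algebraic group $\Aut(\HO/\fm^r)$. The unipotent parts are compatible, so they define a unipotent $g_u\in\Aut(\HO)$. Put $Y=\log g_u$. On $\End_k(\HO/\fm^r)$ the operator $\Ad g_u$ is the unipotent part of $\Ad g$, and its logarithm is $\ad Y$. Jordan decompositions restrict to stable subspaces, so $\Ad g_u=\Ad g$ on $W$.
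\end{proof}

\begin{defn}
An element of $\HO$ is \emph{Gevrey} if it is the class of a Gevrey series. An automorphism or a derivation of $\HO$ is \emph{Gevrey} if it sends $z_1,\dots,z_n$ to Gevrey elements. All automorphisms of $\CO$ are Gevrey, and the Gevrey derivations form a $k$-vector space.
\end{defn}

\begin{propo}\label{loggev}
If $g\in\Aut(\HO)$ is unipotent and Gevrey, then $\log g$ is Gevrey.
\end{propo}

\begin{proof}
Choose Gevrey series $\varphi_i$ representing $g(z_i)$. The substitution $f\mapsto f\circ\varphi$ on $k[[z]]$ lifts $g$. It is a unipotent automorphism because $I\subset(z)^2$, and its logarithm lifts $\log g$. So we may assume $I=0$. After a linear change of coordinates,
\[
\varphi_i-z_i\in kz_{i+1}+\dots+kz_n+(z)^2.
\]
Give $z_i$ the weight $n+i-1$. Nonlinear monomials have weight at least $2n$, so $g-1$ raises the weighted order by at least one.

Fix $d\ge1$ and put $J=2nd$. Monomials of degree at most $d$ have weight less than $J$. Hence
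\begin{equation}\label{logsum}
(\log g)(z_i)\equiv\sum_{j=0}^{J}b_j\,g^j(z_i)\pmod{(z)^{d+1}},
\end{equation}
with rational numbers $b_j$ such that $\sum_j|b_j|\le\sum_{j=1}^Jj2^j\le8^J$.

To estimate the right side in degree $d$, we may replace $\varphi$ by its truncation at degree $d$. Write this truncation as $\varphi=\Lambda z+\Psi(z)$, with $\Lambda$ linear and $\Psi$ of order at least two. Put $\|f\|_r=\sum|f_\alpha|r^{|\alpha|}$, and for a vector of series take the maximum over its components. This norm is submultiplicative. Let $A,s$ be Gevrey constants for the $\varphi_i$ and put $E=nAd^s$. If a vector $F$ satisfies $\|F\|_r\le\varepsilon\le1/(2E)$, then
\[
\|\Psi(F)\|_r\le\sum_{e\ge2}(E\varepsilon)^e\le2E^2\varepsilon^2.
\]
Let $B\ge1$ be the largest of the operator norms of $\Lambda^0,\dots,\Lambda^J$, measured by maximal absolute row sums. As $\Lambda$ is unipotent, $B$ is bounded by a polynomial in $d$. Put $r=1/(8JB^2E^2)$. The iterates of $\varphi$ satisfy
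\[
\varphi^{\circ j}=\Lambda^jz+\sum_{l=0}^{j-1}\Lambda^{j-1-l}\,\Psi(\varphi^{\circ l}).
\]
By induction on $j\le J$ we obtain
\[
\|\varphi^{\circ j}\|_r\le Br+JB\cdot2E^2(2Br)^2=2Br\le1.
\]
So the coefficients of degree $d$ of $g^j(z_i)$ have absolute value at most $r^{-d}$. By \eqref{logsum}, those of $(\log g)(z_i)$ are bounded by $(8^{2n}/r)^d$. Finally, $1/r$ is bounded by a polynomial in $d$.
\end{proof}

\section{Restriction to arcs}\label{sec13}

For $\CO=k\{z\}$, the map in the next proposition is restriction to a sufficiently general line through the origin. For other germs we combine this with a finite projection.

\begin{propo}\label{arc}
Let $(f_i)_{i\ge0}$ be a sequence in $\HO$ that tends to $0$ and has infinitely many nonzero terms. There is a $k$-linear map $\pi\colon\HO\to k[[t]]$, continuous for the adic topologies, such that:
\begin{enumerate}
\item $\pi(f_i)\ne0$ for infinitely many $i$;
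\item $\pi$ sends Gevrey elements to $\CG$;
\item the maps $\pi\circ D$, for $D\in\fd$, span a finite-dimensional $k((t))$-subspace of $\Hom_k(\HO,k((t)))$.
\end{enumerate}
\end{propo}

\begin{proof}
Take a primary decomposition $0=\bigcap\fq_\nu$ in $\CO$. Completion is flat, so $0=\bigcap\fq_\nu\HO$. Hence for some $B=\CO/\fq_\nu$ infinitely many $f_i$ have nonzero image in $\widehat B$. Choose a Noether normalization $A=k\{w_1,\dots,w_\delta\}\subset B$. Since $f_i\to0$, the ring $B$ is not artinian, and so $\delta\ge1$.

Every zero divisor of $B$ is nilpotent. Thus $B$ is a finite torsion-free $A$-module, and it embeds in a finite free one. The embedding remains injective after completion. One of its components is therefore an $A$-linear form $\mu\colon B\to A$ such that $\hat\mu(f_i)\ne0$ for infinitely many $i$. As $k$ is uncountable, there is $a\in k^\delta$ at which none of the initial forms of these nonzero series vanishes. Define
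\[
\pi(f)=\hat\mu(f)(ta).
\]
This gives (1). Choose $e$ with $\fm_B^e\subset\fm_AB$. Then $\pi(\fm^{el})\subset t^lk[[t]]$ for all $l$, so $\pi$ is continuous.

For (2), choose generators of the $A$-module $B$, one of them equal to $1$, and express multiplication by each $z_j$ by a matrix over $A$. Then $\mu(z^\alpha)$ is an entry of a product of $|\alpha|$ of these matrices with a fixed vector over $A$. So there is $C\ge1$ such that the coefficient of $t^d$ in $\pi(z^\alpha)$ is bounded by $C^{|\alpha|+d+1}$. This coefficient vanishes for $|\alpha|\ge e(d+1)$. Assertion (2) now follows from $\pi(\sum c_\alpha z^\alpha)=\sum c_\alpha\pi(z^\alpha)$.

For (3), let $B'=\widehat B\otimes_{\widehat A}k[[t]]$, where $w\mapsto ta$. This is a finite $k[[t]]$-algebra. The map $\pi$ is the natural ring homomorphism $\pi'\colon\HO\to B'$ followed by a $k[[t]]$-linear form. Each $\pi'\circ D$ lies in the $k[[t]]$-module $\Der_k(\HO,B')$. A derivation in this module is adically continuous, so it is determined by its values on $z_1,\dots,z_n$. Hence the module embeds in $(B')^n$ and is finitely generated.
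\end{proof}

\chapter{Recurrences of formal vector fields}

This chapter establishes the obstruction to realizability. Section \ref{sec21} is purely formal and produces linear recurrences. Section \ref{sec22} converts them into a bound on the growth of coefficients. We keep the notation of \ref{notat}.

\section{Rescaled operators}\label{sec21}

We show that the powers of a rescaled operator are all given by brackets, and we examine what this implies along an arc.

\begin{parraf}\label{setting}
Let $g,h\in\Aut(\HO)$ and put $S=\Ad g-1$, a continuous operator on $\fd$. Let $V\subset\fd$ be a $k$-subspace, not necessarily closed, that is stable under $\Ad g$, $\Ad h$ and $\Ad h^{-1}$. Throughout the chapter we assume that
\[
\Ad h\circ S\circ\Ad h^{-1}=\lambda S\quad\text{on }V,
\]
where $\lambda\in k^\times$ is not a root of unity.
\end{parraf}

\begin{propo}\label{inner}
\begin{enumerate}
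\item For every $r$ we have $S^iV\subset\fd_r$ for all large $i$.
\item For every $i\ge1$ there is $Z_i\in\fd$ such that $[Z_i,X]=S^iX$ for all $X\in V$.
\end{enumerate}
\end{propo}

\begin{proof}
Let $V_r$ be the image of $V$ in $\fd/\fd_r$. On this finite-dimensional space $S$ is conjugate to $\lambda S$. Its set of eigenvalues is therefore stable under multiplication by $\lambda$, and so $S$ is nilpotent on $V_r$. This proves (1).

Fix $i$ and $r$, and choose $N\ge i$ with $S^{N+1}=0$ on $V_r$. The automorphism $h^jgh^{-j}$ acts on $V_r$ as $1+\lambda^jS$. By Lemma \ref{jordan} there is $Y_j\in\fd$ with
\[
\ad Y_j=\sum_{l=1}^N\lambda^{jl}\,\frac{(-1)^{l-1}}{l}S^l\quad\text{on }V_r.
\]
The Vandermonde matrix $(\lambda^{jl})_{0\le j<N,\,1\le l\le N}$ is invertible. Hence
\[
E_r=\{Z\in\fd/\fd_r:\ \ad Z=S^i\text{ on }V_r\}
\]
is a nonempty affine space of finite dimension. The $E_r$ form an inverse system. For fixed $r$, the images of the $E_{r'}$ in $E_r$ form a decreasing sequence of nonempty affine subspaces, which must stabilize. So the inverse limit is nonempty, and any of its elements can be taken as $Z_i$.
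\end{proof}

\begin{propo}\label{recur}
Let $\pi\colon\HO\to k[[t]]$ be a $k$-linear map with property {\rm(3)} of Proposition \ref{arc}. There is a nonzero polynomial $Q=\sum Q_lT^l\in k((t))[T]$ such that
\[
\sum_lQ_l\cdot(\pi\circ S^lX)=0\qquad\text{for all }X\in V.
\]
\end{propo}

\begin{proof}
Take the $Z_i$ of Proposition \ref{inner}. By the hypothesis on $\pi$ there is a nontrivial finite relation
\[
\sum_{i\ge1}a_i\,(\pi\circ Z_i)=0,\qquad a_i\in k((t)).
\]
The polynomial $P=\sum a_iT^i$ is not constant.

Put $W=k((t))\otimes_kV$ and extend $S$ linearly to $W$. Let $W_0$ be the kernel of the $k((t))$-linear map $b\otimes X\mapsto b\,(\pi\circ X)$. It has finite codimension in $W$. We claim that $P(S)W_0\subset W_0$. If $\sum_jb_j\otimes X_j\in W_0$, then for all $f\in\HO$
\begin{align*}
\sum_{i,j}a_ib_j\,\pi\bigl((S^iX_j)f\bigr)
&=\sum_{i,j}a_ib_j\,\pi\bigl([Z_i,X_j]f\bigr)\\
&=\sum_jb_j\sum_ia_i\,\pi\bigl(Z_i(X_jf)\bigr)-\sum_ia_i\sum_jb_j\,\pi\bigl(X_j(Z_if)\bigr).
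\end{align*}
All the inner sums vanish, which proves the claim.

Let $\chi$ be the characteristic polynomial of $P(S)$ on $W/W_0$. Then $Q=\chi\circ P$ is nonzero, and $Q(S)W\subset W_0$ by the Cayley--Hamilton theorem.
\end{proof}

\section{The growth theorem}\label{sec22}

We first treat recurrent sequences of series in one variable, and then return to vector fields.

\begin{lem}\label{onevar}
Let $c=\sum c_iT^i\in k[[T]]$, and let $(v_i)_{i\ge0}$ be a sequence in $\CG$. Assume that:
\begin{enumerate}
\item $v_i\to0$ in the $t$-adic topology, and $v_i\ne0$ for infinitely many $i$;
\item there is a nonzero $Q\in k((t))[T]$ with $\sum_lQ_lv_{i+l}=0$ for all $i\ge0$;
\item the series $w_j=\sum_ic_iv_{i+j}$ lies in $\CG$ for every $j\ge0$.
\end{enumerate}
Then $c$ is Gevrey.
\end{lem}

\begin{proof}
Condition (2) is a linear system in finitely many unknowns $Q_l$ with coefficients in the field $\CG[1/t]$. So it has a nonzero solution over that field.

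Let $T$ act on sequences by the shift. The minimal polynomial of $(v_i)$ over the algebraically closed field $\CP$ of \ref{puiseux} is not a power of $T$, by (1). Write it as $(T-\xi)P(T)$ with $\xi\ne0$, and put $v'_i=\sum_jP_jv_{i+j}$. By minimality the sequence $(v'_i)$ is not zero, and $v'_{i+1}=\xi v'_i$. Thus $v'_i=\xi^iv'_0$ with $v'_0\ne0$. Since $v'_i\to0$, the order of $\xi$ is positive.

Choose $\theta=t^{1/e}$ such that $\xi$ and the $P_j$ lie in $k((\theta))$. In this field
\[
\sum_jP_jw_j=\sum_ic_iv'_i=v'_0\,c(\xi).
\]
Hence $c(\xi)\in\CP$, so both $\xi$ and $c(\xi)$ are Gevrey series in $\theta$. By \ref{puiseux} we can write $\xi=\eta(\theta)^a$, with $a\ge1$ and $\eta$ a Gevrey series vanishing to order one. Substituting the compositional inverse of $\eta$ in $c(\xi)$ shows that $c(\theta^a)$ is Gevrey. Therefore $c$ is Gevrey.
\end{proof}

\begin{thm}\label{growth}
In the setting of \ref{setting}, assume that every derivation in $V$ is Gevrey. Let $X\in V$ satisfy $S^iX\ne0$ for all $i\ge0$, and let $c=\sum c_iT^i\in k[[T]]$. If the element
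\[
X'=\sum_{i\ge0}c_iS^iX
\]
of $\fd$ belongs to $V$, then $c$ is Gevrey.
\end{thm}

\begin{proof}
The sum converges by Proposition \ref{inner}(1). There is a coordinate $z_\nu$ such that $f_i=(S^iX)(z_\nu)$ is nonzero for infinitely many $i$. The $f_i$ are Gevrey and tend to $0$. Take $\pi$ as in Proposition \ref{arc} and put $v_i=\pi(f_i)\in\CG$.

Condition (1) of Lemma \ref{onevar} holds by the choice of $\pi$. Condition (2) is Proposition \ref{recur} applied to the fields $S^iX$. By continuity of $S$ and $\pi$,
\[
\sum_ic_iv_{i+j}=\pi\bigl((S^jX')(z_\nu)\bigr).
\]
This series is in $\CG$ because $S^jX'\in V$. So condition (3) holds, and the lemma applies.
\end{proof}

\begin{ex}
It is essential that \emph{all} the powers of the operator be given by brackets. In three variables $x,y,w$, take $S=\ad(x\partial_y)$ and $X=xF(y)\partial_w$, with $F$ not a polynomial. Then no $S^iX$ vanishes, and
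\[
\sum_ic_iS^iX=\sum_ic_i\,x^{i+1}F^{(i)}(y)\,\partial_w.
\]
For any given $c$, this field converges if the coefficients of $F$ decrease fast enough. Thus additional variables can in general absorb an arbitrary rate of divergence.
\end{ex}

\chapter{Realization of groups of formal diffeomorphisms}

Section \ref{sec31} defines the groups $\Gamma_q$, and Section \ref{sec32} determines when they are realizable. Section \ref{sec33} contains the applications.

\section{The groups $\Gamma_q$}\label{sec31}

The groups are designed so that a $q$-difference equation becomes a relation among their generators.

\begin{parraf}
Let $q$ be a nonzero element of a field of characteristic zero and put $K=\QQ(q)$. Let $\sigma$ be the automorphism $f(x)\mapsto f(qx)$ of $K[[x]]$. For $f\in xK[[x]]$ and $u\in1+xK[[x]]$ define elements of $\FDiff(K^2,0)$ by
\begin{gather*}
\st_f(x,y)=(x,\,y+f(x)),\qquad \sm_u(x,y)=(x,\,u(x)y),\\
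\sh(x,y)=(q^{-1}x,\,y).
\end{gather*}
We have $\st_f\st_{f'}=\st_{f+f'}$ and $\sm_u\sm_{u'}=\sm_{uu'}$, and also
\begin{equation}\label{rels}
\sm_u\st_f\sm_u^{-1}=\st_{uf},\qquad
\sh\,\st_f\sh^{-1}=\st_{\sigma f},\qquad
\sh\,\sm_u\sh^{-1}=\sm_{\sigma u}.
\end{equation}
So these elements generate a solvable group of derived length at most three.
\end{parraf}

\begin{defn}
Put $\psi=\sum_{i\ge1}q^{i(i-1)/2}x^i$. We define
\[
\Gamma_q=\langle\,\sh,\ \sm_{1+x},\ \st_\psi\,\rangle\subset\FDiff(K^2,0).
\]
\end{defn}

\begin{parraf}\label{module}
The series $\psi$ satisfies $\psi=x+x\,\sigma\psi$. By iteration, for every $l\ge1$,
\begin{equation}\label{iter}
\psi=\sum_{i=1}^{l}q^{i(i-1)/2}x^i+q^{l(l-1)/2}x^l\,\sigma^l\psi.
\end{equation}
Let $R\subset K[[x]]$ be the subring generated by the elements $(1+q^jx)^{\pm1}$, $j\in\ZZ$. It contains every $q^jx$. Let $M\subset xK[[x]]$ be the $R$-module generated by the series $\sigma^j\psi$, $j\in\ZZ$. By \eqref{rels}, we have $\st_f\in\Gamma_q$ for all $f\in M$. Note that $x=\psi-x\,\sigma\psi$ belongs to $M$.
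\end{parraf}

\section{The realization theorem}\label{sec32}

We now apply Theorem \ref{growth} to the logarithms of the elements $\st_f$ in an arbitrary faithful action.

\begin{thm}\label{main}
Let $k$ be $\CC$ or $\CC_p$. The following conditions are equivalent:
\begin{enumerate}
\item There is a field embedding $\tau\colon\QQ(q)\to k$ with $|\tau(q)|\le1$.
\item The group $\Gamma_q$ embeds in $\Diff(k^2,0)$.
\item The group $\Gamma_q$ is realizable over $k$.
\item For some analytic algebra $\CO$ there is an injective homomorphism $\rho\colon\Gamma_q\to\Aut(\HO)$ whose image consists of Gevrey automorphisms.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, apply $\tau$ to all coefficients. This maps $\Gamma_q$ isomorphically onto $\Gamma_{\tau(q)}$, whose generators converge. So (1) implies (2). The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are clear.

Assume that (4) holds and (1) fails. The unit ball of $k$ contains transcendental elements, so $q$ is algebraic, and $|\tau(q)|>1$ for each of the finitely many embeddings $\tau\colon K\to k$. Put
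\[
g=\rho(\sm_{1+x}),\qquad h=\rho(\sh),\qquad S=\Ad g-1.
\]

\emph{Step 1: logarithms.} The Zariski closure of the image of $\Gamma_q$ in $\GL(\fm/\fm^2)$ is solvable. Let $\Gamma^0$ be the inverse image of its identity component, a normal subgroup of some finite index $N$. By the Lie--Kolchin theorem, $\rho$ sends commutators of elements of $\Gamma^0$ to unipotent automorphisms. For $f\in M$ the elements $\sm_{1+x}^N$ and $\st_f^N$ lie in $\Gamma^0$. Their commutator is $\st_{bf}$, where
\[
b=N\bigl((1+x)^N-1\bigr)\in R\smallsetminus\{0\}.
\]
Let $M'$ be the set of $f\in M$ for which $\rho(\st_f)$ is unipotent. The $\st_f$ commute, so $M'$ is a subgroup. By \eqref{rels} it is an $R$-submodule stable under $\sigma^{\pm1}$, and we have just seen that $bM\subset M'$.

The map $L(f)=\log\rho(\st_f)$ from $M'$ to $\fd$ is additive, and it is injective because $\rho$ is. Extend it to a $k$-linear map $L\colon M'_k\to\fd$, where $M'_k=k\otimes_\ZZ M'$. The extension need not be injective. By Proposition \ref{loggev} its image consists of Gevrey derivations. By \eqref{rels},
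\begin{equation}\label{equiv}
S\,L(f)=L(xf),\qquad \Ad h\,(L(f))=L(\sigma f)\qquad(f\in M'_k).
\end{equation}

\emph{Step 2: choice of a conjugate of $q$.} Regard $M'_k$ and $R_k=k\otimes_\ZZ R$ as subsets of $k\otimes_\QQ K[[x]]$. Let $\varepsilon_\tau$ be the primitive idempotents of $k\otimes_\QQ K=\prod_\tau k$. The elements $q^jx$ span $Kx$ over $\QQ$, so $x_\tau=\varepsilon_\tau x$ belongs to $R_k$. We have
\begin{equation}\label{idem}
x=\sum_\tau x_\tau,\qquad (q^jx)\,x_\tau=\tau(q)^j\,x\,x_\tau,\qquad \sigma x_\tau=\tau(q)\,x_\tau.
\end{equation}
For each $i\ge0$ the series $x^{i+1}\cdot bx$ is a nonzero element of $M'$. Hence
\[
0\ne L(x^{i+1}\cdot bx)=\sum_\tau S^iL(x_\tau\cdot bx).
\]
So there is an embedding $\tau$ such that $X=L(x_\tau\cdot bx)$ satisfies $S^iX\ne0$ for infinitely many $i$, and therefore for all $i$. Fix this $\tau$ and put
\[
\lambda=\tau(q),\qquad V=L(x_\tau M'_k).
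\]
By \eqref{equiv} and \eqref{idem}, the space $V$ is stable under $\Ad g$ and $\Ad h^{\pm1}$. For $f\in x_\tau M'_k$ we get
\[
(\Ad h\circ S\circ\Ad h^{-1})\,L(f)=L\bigl((qx)f\bigr)=\lambda\,S\,L(f).
\]
Since $|\lambda|>1$, we are in the setting of \ref{setting}.

\emph{Step 3: the difference equation.} Multiply \eqref{iter} by $x_\tau b$. This gives the following identity in $x_\tau M'_k$:
\[
x_\tau\cdot b\psi=\sum_{i=0}^{l-1}\lambda^{i(i+1)/2}\,x^{i}\,(x_\tau\cdot bx)+\lambda^{l(l-1)/2}\,x^l\,(x_\tau\cdot b\,\sigma^l\psi).
\]
Apply $L$. The last term is sent into $S^lV$, so it tends to $0$ as $l\to\infty$, by Proposition \ref{inner}(1). Therefore
\[
\sum_{i\ge0}\lambda^{i(i+1)/2}S^iX=L(x_\tau\cdot b\psi)\in V.
\]
By Theorem \ref{growth}, the series $\sum\lambda^{i(i+1)/2}T^i$ is Gevrey. As $|\lambda|>1$, this contradicts Example \ref{extheta}.
\end{proof}

\begin{ex}
The groups $\Gamma_2$ and $\Gamma_{\sqrt2}$ are not realizable over $\CC$. The first is the group displayed in the Introduction. For $q=(1+\sqrt5)/2$ the series $\psi$ diverges, but $\Gamma_q$ embeds in $\Diff(\CC^2,0)$ through the other conjugate of $q$.
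\end{ex}

\section{Consequences and sharpness}\label{sec33}

We apply Theorem \ref{main} to analytic actions, to the dependence on the ground field and to algebraic germs. We then show that the examples cannot be made smaller within the class of solvable groups.

\begin{cor}
No subgroup of finite index in $\Gamma_2$ embeds in $\Diff(\CC^n,0)$, for any $n$. Consequently:
\begin{enumerate}
\item $\Gamma_2$ is not the holonomy group of a leaf of any holomorphic or real-analytic foliation, in any codimension;
\item a faithful real-analytic action of $\Gamma_2$ on a connected manifold has no finite orbit.
\end{enumerate}
\end{cor}

\begin{proof}
If $H\subset\Gamma_2$ has index $N$, then $\Gamma_2$ embeds in the wreath product $H^N\rtimes\mathfrak S_N$. An embedding of $H$ in $\Diff(\CC^n,0)$ would thus give an embedding of $\Gamma_2$ in $\Diff(\CC^{nN},0)$, contrary to Theorem \ref{main}. Real-analytic germs can be complexified, and this gives (1). For (2), analytic continuation shows that the stabilizer of a point embeds in the group of germs at that point.
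\end{proof}

\begin{cor}
Let $\Sigma$ be a finite set of places of $\QQ$, and write $\CC_\infty=\CC$. There is a solvable subgroup of $\FDiff(\QQ^2,0)$ with three generators that is contained in $\Diff(\QQ_v^2,0)$ for every $v\notin\Sigma$ and is not realizable over $\CC_v$ for any $v\in\Sigma$.
\end{cor}

\begin{proof}
Let $P$ be the product of the primes in $\Sigma$. Take $q=1/P$ if $\infty\notin\Sigma$, and $q=(P+1)/P$ if $\infty\in\Sigma$. Then $|q|_v>1$ exactly for $v\in\Sigma$, and $\Gamma_q$ has the required properties.
\end{proof}

\begin{cor}
Call a formal diffeomorphism of $(\CC^n,0)$ algebraic if its components are algebraic over $\CC(z_1,\dots,z_n)$. The subgroup $\Gamma_{1/2}$ of $\Diff(\CC^2,0)$ is not isomorphic to a group of algebraic diffeomorphisms of $(\CC^n,0)$, for any $n$.
\end{cor}

\begin{proof}
An isomorphism of abstract fields $\CC\cong\CC_2$ carries algebraic series to algebraic series. Algebraic series over $\CC_2$ converge. Indeed, by Artin's theorem \cite{Ar}, a formal root of a polynomial with convergent coefficients is approximated to every order by convergent roots, and a nonzero polynomial has finitely many roots. So a realization by algebraic germs would make $\Gamma_{1/2}$ realizable over $\CC_2$. Theorem \ref{main} excludes this, since $|1/2|_2>1$.
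\end{proof}

\begin{propo}
Let $\Gamma\subset\FDiff(\CC^m,0)$ be finitely generated and solvable. If $m=1$, or if $\Gamma$ has derived length at most two, then $\Gamma$ embeds in $\GL_n(\CC)$, and hence in $\Diff(\CC^n,0)$, for some $n$.
\end{propo}

\begin{proof}
Suppose first that $\Gamma$ is metabelian. By Selberg's lemma its group of linear parts is virtually torsion-free. Formal diffeomorphisms tangent to the identity form a torsion-free group, so $\Gamma$ is virtually torsion-free. By Remeslennikov's theorem \cite{Re}, a finitely generated torsion-free metabelian group has a faithful finite-dimensional representation over a field of characteristic zero. This field can be taken finitely generated and then embedded in $\CC$. Inducing from a subgroup of finite index gives a faithful complex representation of $\Gamma$.

For $m=1$ we recall the classical argument showing that $\Gamma$ is metabelian. Say that $z+cz^{a+1}+\cdots$, with $c\ne0$, has level $a$. Suppose that the subgroup of $\Gamma$ tangent to the identity is not abelian. A nontrivial commutator has higher level than its entries, so this subgroup contains elements $f,f'$ of distinct levels $a,a'$. Then $[f,f']$ and $[f,[f,f']]$ have the distinct levels $a+a'$ and $2a+a'$. By induction no derived subgroup is trivial, which contradicts solvability.
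\end{proof}

\begin{question}
The proof of Theorem \ref{main} relies on a solvable structure that does not exist in one variable. Does every finitely generated subgroup of $\FDiff(\CC,0)$ embed in $\Diff(\CC^n,0)$ for some large $n$?
\end{question}

\backmatter

\end{document}
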